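# Sharp regularity for stochastic flows on compact foliated spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inahama and Suzaki proved that a Stratonovich equation with leafwise $C^{k+3}$ coefficients on a compact foliated space generates a flow of leafwise $C^k$ diffeomorphisms. We determine exactly the concave moduli $\omega$ for which leafwise $C^{k+1,\omega}$ noise coefficients suffice. For $k\ge1$, the necessary and sufficient condition is Dini's condition on $\omega$. For $k=0$, it is Osgood's condition on $\hat\omega(\delta)=\int_0^1\omega(r\wedge\delta)\,dr/r$. When the condition fails, there is a counterexample on a torus with a product foliation.

## 1. Introduction

Let $M$ be a compact foliated space as in [IS], with local coordinates $(y,z)$. Here $y\in\mathbb R^p$ is the leaf coordinate and $z$ lies in a metrizable transversal. A function or leafwise vector field is of class $C^j_L$ if its $y$-derivatives of order at most $j$ exist and are jointly continuous in $(y,z)$. Transition maps are $C_L^\infty$.

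For a $d$-dimensional Brownian motion $w$, consider
$$dx_t=\sum_{i=1}^dV_i(x_t)\circ dw^i_t+V_0(x_t)\,dt,\qquad x_0=m.\tag{1}$$
A solution is a continuous adapted process such that, for every $f\in C^3_L(M)$,
$$f(x_t)=f(m)+\sum_i\int_0^tV_if(x_s)\,dw^i_s+\int_0^t\Big(V_0f+\tfrac12\sum_iV_i^2f\Big)(x_s)\,ds.\tag{2}$$
By Brownian scaling we take the time interval to be $[0,1]$.

### Previous results

Suzaki [S] solved (1) for each fixed $m$. Since the coefficients are only continuous in $z$, Kolmogorov's criterion does not produce a flow. Using rough paths, Inahama and Suzaki [IS, Theorem 1.1] constructed a flow of leafwise $C^k$ diffeomorphisms when $V_0,\dots,V_d\in C_L^{k+3}$. I know of no later improvement on foliated spaces.

More is known for Euclidean rough differential equations, and those results are the proper benchmark.

- For $k\ge1$, coefficients of class $C^{k+1+\varepsilon}$ give $C^k$ flows driven by the Brownian rough path [FV, §11.2].
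- Davie [D, Theorem 4.10] proved that, almost surely, uniqueness holds simultaneously for all coefficients with Lipschitz derivative. He also showed [D, §4] that uniqueness can fail for $C^{2-\varepsilon}$ coefficients chosen depending on the Brownian path.
- Galeati, Leahy and Nilssen [GLN] obtained flows of homeomorphisms for Osgood drifts and $C^3_b$ noise coefficients.

### New results

A *modulus* is a nonzero, continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. Then $\omega(r)/r$ is nonincreasing. In particular, $\omega(\lambda r)\le\lambda\omega(r)$ for $\lambda\ge1$, and $r\le C\omega(r)$ for $r\le1$. On a Euclidean space or a flat torus, $C^{j,\omega}$ is the Banach space with norm
$$\|f\|_{j,\omega}=\max\{\|f\|_\infty,\dots,\|D^jf\|_\infty,[D^jf]_\omega\},\qquad [g]_\omega=\sup_{y\ne y'}\frac{|g(y)-g(y')|}{\omega(|y-y'|)}.$$
A $C_L^j$ field on $M$ is of class $C_L^{j,\omega}$ if, locally in charts, $[D_y^jV(\cdot,z)]_\omega$ is bounded in $z$. Nothing beyond continuity is required in the transversal direction. Put
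$$\hat\omega(\delta)=\int_0^1\omega(r\wedge\delta)\frac{dr}r,\qquad\text{so that}\quad \hat\omega(\delta)=\int_0^\delta\frac{\omega(r)}r\,dr+\omega(\delta)\log\frac1\delta\quad(\delta\le1).$$
With the convention $1/\infty=0$, call $\omega$ **$k$-admissible** if
$$\int_0^1\frac{\omega(r)}r\,dr<\infty\quad\text{when }k\ge1,\qquad\qquad\int_0^1\frac{d\delta}{\hat\omega(\delta)}=\infty\quad\text{when }k=0.$$
The first condition is Dini's condition. The second implies the first.

**Theorem A.** For each $d$ there is a Wiener null set $\mathcal N$ with the following property. Let $M$ be any compact foliated space, let $k\ge0$, let $\omega$ be $k$-admissible, and let $V_1,\dots,V_d\in C_L^{k+1,\omega}$. If $k\ge1$, assume $V_0\in C_L^k$. If $k=0$, assume $V_0\in C_L^{0,\rho}$ for a modulus $\rho\ge\hat\omega$ with $\int_0^1dr/\rho(r)=\infty$, for example $\rho=\hat\omega$.

Then for $w\notin\mathcal N$ there are maps $\Phi_{s,t}:M\to M$, $s,t\in[0,1]$, such that:

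1. Each $\Phi_{s,t}$ is a leaf-preserving leafwise $C^k$ diffeomorphism (a homeomorphism if $k=0$), and $\Phi_{u,t}\circ\Phi_{s,u}=\Phi_{s,t}$.
2. The map $(s,t)\mapsto\Phi_{s,t}$ is continuous into the space $\mathrm{Diff}_L^k(M)$ of [IS].
3. For each $m$, the process $\Phi_{0,t}(m)$ is the pathwise unique solution of (1).

**Theorem B.** Suppose $\omega$ is not $k$-admissible. Let $\mathbb T=\mathbb R/\mathbb Z$, and foliate $M=\mathbb T^{12}$ by the tori $\mathbb T^{11}\times\{z\}$. There are constant fields $V_0,\dots,V_8$ and deterministic fields $V_9,V_{10}\in C_L^{k+1,\omega}$ such that (1) has a pathwise unique solution $x(t,m)$ for each $m$, but for every $t\in(0,1]$ the following holds.

1. If $k=0$, every version of $m\mapsto x(t,m)$ is almost surely discontinuous.
2. If $k\ge1$, there is a continuous version, but almost surely its restriction to some leaf is not $C^k$. That restriction does not even have Lipschitz derivatives of order $k-1$.

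Thus admissibility is necessary and sufficient for the conclusion of [IS, Theorem 1.1] to hold for all compact foliated spaces and all $C_L^{k+1,\omega}$ noise fields. In particular:

- For every $k\ge0$, the class $C_L^{k+2}$ suffices and the class $C_L^{k+1}$ does not.
- For $k\ge1$, the modulus equal to $(\log\frac1r)^{-\beta}$ near $0$ suffices exactly when $\beta>1$. This goes below every class $C^{k+1+\varepsilon}$.
- For $k=0$, the modulus equal to $r(\log\log\frac1r)^\beta$ near $0$, with $\beta\ge0$, suffices exactly when $\beta\le1$. This goes below Davie's Lipschitz condition and closes the gap between it and $C^{2-\varepsilon}$.

I do not claim that the dimensions in Theorem B are minimal.

**Sources of the methods.** The proof of Theorem A uses Davie's expansion and his successive hitting times [D, §3], dyadic sewing [FH], and localization in charts as in [IS]. The additional ingredient is a uniform law of large numbers (Lemma 1), which removes the iterated logarithm from Davie's estimates. It is related to the Besov regularity of the Brownian rough path proved in [FS].

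The proof of Theorem B borrows from [D, §4] the idea of placing bumps along a high-dimensional Brownian path, with signs chosen according to another Brownian motion. The sharp lower bounds (Lemmas 7–9) and the alternating shears of §6 give the exact thresholds.

## 2. A law of large numbers for the Brownian rough path

Fix $\alpha=2/5$ and write $X_{st}=X_t-X_s$. We consider continuous pairs $(X,\mathbb X)$ satisfying
$$\mathbb X_{st}=\mathbb X_{su}+\mathbb X_{ut}+X_{su}\otimes X_{ut},\qquad \operatorname{Sym}\mathbb X_{st}=\tfrac12X_{st}\otimes X_{st}$$
for $s,u,t\in[0,1]$ in any order. The Brownian rough path is $X=w$, $\mathbb X^{ij}_{st}=\int_s^tw^i_{su}\circ dw^j_u$. For an interval $J$, put
$$\xi(J)=|J|^{1/2}+\sup_{s,t\in J}\big(|X_{st}|+|\mathbb X_{st}|^{1/2}\big).$$
An *$h$-chain* is a finite family of consecutive closed intervals of length $h$.

**Lemma 1.** For almost every Brownian rough path there is $K<\infty$ such that, for every $h$ and every $h$-chain $\pi$ with union $I\subset[0,1]$,
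$$\sum_{J\in\pi}\xi(J)^3\le Kh^{1/2}\big(|I|+h^{2\alpha}\big).\tag{H}$$

*Proof.* Extend $w$ to $[0,\infty)$ and put $\zeta_{m,i}=2^{3m/2}\xi([i2^{-m},(i+2)2^{-m}])^3$. These variables have a common law, with mean $\mu$ and all moments finite. For fixed $m$, those whose indices $i$ have the same parity are independent.

Let $L=\lceil2^{m/5}\rceil$. The Marcinkiewicz–Zygmund inequality with exponent $20$, applied to each parity, gives
$$P\Big(\sum_{i=j}^{j+L-1}\zeta_{m,i}>(\mu+1)L\Big)\le CL^{-10}\le C4^{-m}.$$
Sum over $0\le j\le2^m$ and apply the Borel–Cantelli lemma. Almost surely there is $K_0$ such that, for every $m\ge0$, any $l$ consecutive variables $\zeta_{m,i}$ with $i\le2^m$ have sum at most $K_0(l+L)$.

Given $\pi$, choose $m$ with $2^{-m-1}<h\le2^{-m}$. Each $J\in\pi$ lies in $[i2^{-m},(i+2)2^{-m}]$, where $i=\lfloor2^m\min J\rfloor$. Each index $i$ occurs at most twice, and the indices lie among at most $2^m|I|+2$ consecutive integers. The left side of (H) is therefore at most $2K_0\,2^{-3m/2}(2^m|I|+2+L)$, which gives (H). ∎

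Let $\mathcal N$ be the set where the Brownian rough path is undefined or (H) fails for every $K$.

Applying (H) to a single interval gives $\xi(I)\le C|I|^\alpha$. Also $\xi(J)\ge h^{1/2}$, so for every modulus $\kappa$,
$$\sum_{J\in\pi}\xi(J)^2\kappa(\xi(J))\le K\kappa(h^{1/2})\big(|I|+h^{2\alpha}\big).\tag{3}$$
The reversed path $(X_{1-t},\mathbb X_{1-s,1-t})$ satisfies (H) with the same $K$.

## 3. Equations in Euclidean space

This section is deterministic. Fix $(X,\mathbb X)$ satisfying (H). Write $V=(V_1,\dots,V_d)$, $\mathbf V=(V_0,V)$ and $A_{ij}=DV_j\,V_i$. Assume that $V$ is $C^1$ and $V_0$ is continuous. For a continuous path $y$ in $\mathbb R^p$, defined on a closed subinterval of $[0,1]$, set
$$Q_{st}=y_{st}-V(y_s)X_{st},\qquad R_{st}=Q_{st}-A(y_s)\mathbb X_{st}-\int_s^tV_0(y_u)\,du.$$
For $J=[s,t]$ we also write $y_J,Q_J,R_J$. We call $y$ a *rough solution* for $\mathbf V$ if:

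- **(S1)** $\sup_J|Q_J|/|J|^{2\alpha}<\infty$;
- **(S2)** $\sum_{J\in\pi}|R_J|\to0$ as $h\to0$, uniformly over $h$-chains $\pi$.

This notion is local in time. For (S1), use $Q_{st}=Q_{su}+Q_{ut}+(V(y_u)-V(y_s))X_{ut}$. For (S2), the intervals containing one of finitely many break points contribute $o(1)$ by continuity.

If $f\in C^3$, Taylor's formula, (S1) and the identity for $\operatorname{Sym}\mathbb X$ give
$$f(y_t)-f(y_s)=\sum_iV_if(y_s)X^i_{st}+\sum_{i,j}V_iV_jf(y_s)\mathbb X^{ij}_{st}+\int_s^tV_0f(y_u)\,du+Df(y_s)R_{st}+O(|t-s|^{3\alpha}).\tag{4}$$
Since $3\alpha>1$, the notion is invariant under smooth changes of coordinates.

Put $\Delta_{sut}=R_{st}-R_{su}-R_{ut}$ and
$$L^j_{su}=\int_0^1DV_j(y_s+\lambda y_{su})\,d\lambda,\qquad P^{ij}_{su}=\big(L^j_{su}-DV_j(y_s)\big)V_i(y_s).$$
Using $V_j(y_u)-V_j(y_s)=L^j_{su}(V(y_s)X_{su}+Q_{su})$, we obtain
$$\Delta_{sut}=P_{su}(X_{su}\otimes X_{ut})+\big(A(y_u)-A(y_s)\big)\mathbb X_{ut}+\sum_j(L^j_{su}Q_{su})X^j_{ut}.\tag{5}$$
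For $J=[s,t]$, let $\Delta_J=\Delta_{s,(s+t)/2,t}$. Let $\pi_n(I)$ be the partition of $I$ into $2^n$ equal intervals. Repeated bisection and (S2) give
$$R_I=\sum_{n\ge0}\ \sum_{J\in\pi_n(I)}\Delta_J.\tag{6}$$

**Lemma 2 (a priori bounds).** Let $\omega$ satisfy Dini's condition, let $V\in C^{1,\omega}$, and let $V_0$ be bounded and continuous. Every rough solution satisfies
$$|y_J|\le C\xi(J),\qquad|Q_J|\le C|J|^{2\alpha},\qquad\sum_{J\in\pi}|R_J|\le\varepsilon(h)$$
for all intervals $J$ and $h$-chains $\pi$, where $\varepsilon(h)\to0$ as $h\to0$. Both $C$ and $\varepsilon$ depend only on $K$, $\omega$, the dimensions, and upper bounds for $\|V\|_{1,\omega}$ and $\|V_0\|_\infty$.

Moreover, $t\mapsto y_{1-t}$ is a rough solution for $(-V_0,V)$ and the reversed rough path.

*Proof.* Let $I_0$ have length at most $\ell\le1$. Put $q=\sup_{J\subset I_0}|Q_J|/|J|^{2\alpha}$, which is finite by (S1). For $s\le u$ in $J\subset I_0$,
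$$|y_{su}|\le C\xi(J)+q|J|^{4/5}\le C(1+q\ell^{3/10})\,\xi(J).$$
We also have
$$|P_{su}|+|A(y_u)-A(y_s)|\le C\omega(|y_{su}|).\tag{7}$$
Hence (5) gives, for any $t\in J$,
$$|\Delta_{sut}|\le C(1+q\ell^{3/10})\,\xi(J)^2\omega(\xi(J))+Cq|J|^{3\alpha}.\tag{8}$$
Insert this in (6), and use (3) and $\sum_n\omega(2^{-n/2})<\infty$. For $I\subset I_0$ we get $|R_I|\le C(1+q\ell^{3/10})|I|^{2\alpha}$. Therefore $q\le C(1+q\ell^{3/10})$, and $q\le2C$ if $\ell$ is small. Subdividing longer intervals proves the first two bounds.

Now (3), (6) and (8) give
$$\sum_{J\in\pi}|R_J|\le C\sum_{n\ge0}\Big(\omega\big((2^{-n}h)^{1/2}\big)+(2^{-n}h)^{3\alpha-1}\Big),$$
which tends to $0$ with $h$.

For time reversal, $Q_{ts}=-Q_{st}+(V(y_t)-V(y_s))X_{st}$ gives (S1). The identity $R_{ts}=-R_{st}-\Delta_{sts}$, together with (8) and (3), gives (S2). ∎

We use one classical fact [FV, Chapters 10–11; FH, Chapter 8]. For $C_c^\infty$ fields, the rough differential equation has solutions with $R_{st}=O(|t-s|^{3\alpha})$. They depend continuously on the rough path and smoothly on the initial point. The solution together with its derivative solves the linearized system in the same sense.

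**Lemma 3 (compactness and existence).** Let $\mathbf V^n$ satisfy the assumptions of Lemma 2 with uniform bounds. Suppose $V^n\to V$ in $C^1_b$ and $V_0^n\to V_0$ uniformly. Let $y^n$ be rough solutions for $\mathbf V^n$ on a common interval, with $\inf_t|y^n_t|$ bounded. Then a subsequence converges uniformly to a rough solution for $\mathbf V$.

Consequently, under the assumptions of Lemma 2, a rough solution on $[0,1]$ passes through any given point at any given time.

*Proof.* Apply Lemma 2 and the Arzelà–Ascoli theorem. Along the subsequence, $Q^n_{st}$ and $R^n_{st}$ converge pointwise, so the bounds of Lemma 2 pass to the limit. For existence forward in time, mollify $\mathbf V$ and use the classical solutions. Time reversal and concatenation complete the proof. ∎

**Lemma 4 (uniqueness).** Let $\rho\ge\hat\omega$ be a modulus with $\int_0^1dr/\rho(r)=\infty$. If $V\in C^{1,\omega}$ and $V_0\in C^{0,\rho}$, then two rough solutions that agree at one time coincide.

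*Proof.* Let $y,y'$ be rough solutions, and mark the quantities belonging to $y'$ with a prime. Suppose $|y-y'|\le\delta\le1/2$ on an interval $I_0$. Put $\bar q=\sup_{J\subset I_0}|Q_J-Q'_J|/|J|^{2\alpha}$.

On $I_0$, the values of each of $V,A,L,P$ along the two paths differ by at most $C\omega(\delta)$. By (7) and Lemma 2, the coefficients of the first two terms of (5) are also bounded by $C\omega(\xi(J))$ along either path. Taking the better of these two bounds gives
$$|\Delta_J-\Delta'_J|\le C\xi(J)^2\,\omega(\xi(J)\wedge\delta)+C(\omega(\delta)+\bar q)|J|^{3\alpha}.$$
Apply (6), and then (3) with $\kappa=\omega(\cdot\wedge\delta)$. Since $\sum_n\omega(2^{-n/2}\wedge\delta)\le C\hat\omega(\delta)$, we find for $I\subset I_0$ that
$$|Q_I-Q'_I|\le C\big(\rho(\delta)|I|+\omega(\delta)|I|^{2\alpha}+\bar q|I|^{3\alpha}\big).$$
If $|I_0|$ is below a constant independent of $\delta$, the last term can be absorbed, giving $\bar q\le C(\rho(\delta)|I_0|^{1-2\alpha}+\omega(\delta))$. As $\omega(\delta)\log(1/\delta)\le\rho(\delta)$, it follows that
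$$|y_{I_0}-y'_{I_0}|\le C\big(\rho(\delta)|I_0|+\omega(\delta)|I_0|^\alpha\big)\le C\rho(\delta)\Big(|I_0|+\frac{|I_0|^\alpha}{\log(1/\delta)}\Big).\tag{9}$$

Suppose $y_s=y'_s$ but the paths differ later. For large $N$, let $t_N$ be the first time after $s$ at which $|y-y'|=2^{-N}$. The numbers $\ell_N=t_N-t_{N+1}$ are positive and summable. For large $N$, inequality (9) on $[t_{N+1},t_N]$ and Young's inequality give
$$\frac{2^{-N}}{\rho(2^{-N})}\le C\Big(\ell_N+\frac{\ell_N^{2/5}}N\Big)\le C\big(\ell_N+N^{-5/3}\big).$$
The right side is summable, contradicting $\int_0^1dr/\rho(r)=\infty$. Uniqueness before time $s$ follows by time reversal. ∎

Fix $k$ and a $k$-admissible $\omega$. Call $\mathbf V$ a *$k$-system* if it is compactly supported on $\mathbb R^p$ and has the regularity required in Theorem A. For $k$-systems, $\mathbf V^n\to\mathbf V$ means that the supports lie in one compact set and
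$$V_0^n\to V_0\text{ in }C^k,\qquad V^n\to V\text{ in }C^{k+1},\qquad\sup_n\|V^n\|_{k+1,\omega}<\infty.$$
Mollifications converge in this sense.

**Proposition 5.** A $k$-system has a unique rough solution $t\mapsto\Psi_{s,t}(y;\mathbf V)$ equal to $y$ at time $s$. For $0\le l\le k$, the derivative $D_y^l\Psi_{s,t}(y;\mathbf V)$ exists and is sequentially continuous in $(s,t,y,\mathbf V)$.

*Proof.* For $k=0$, Lemmas 3 and 4 give existence and uniqueness. They also give continuity, because they identify every subsequential limit. This case applies to all $k$-systems, since the modulus $r\mapsto r$ is $0$-admissible.

Let $k=1$, and consider the linearized fields
$$V_i^\sharp(y,v)=(V_i(y),DV_i(y)v),\qquad0\le i\le d.$$
After multiplication by a smooth cutoff in $v$, they satisfy the assumptions of Lemma 2. For a fixed rough solution $y$, the paths $v$ such that $(y,v)$ is a rough solution for $\mathbf V^\sharp$ form a vector space. Indeed, the $v$-components of $Q$ and $R$ are linear in $v$.

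Take a cutoff equal to $1$ near $\{|v|\le2\}$. By Lemma 2, there is $\ell>0$ such that $|v|$ cannot move between a value at most $1$ and the value $2$ within time $\ell$. By linearity, $|v_t|\le2|v_s|$ whenever $|t-s|\le\ell$, including when $v_s=0$. Iteration gives
$$|v_t|\le C|v_s|\quad\text{for all }s,t,\tag{10}$$
with $C$ uniform along convergent sequences of $1$-systems.

Applying (10) to differences gives uniqueness for $\mathbf V^\sharp$. By (10), a sufficiently wide cutoff is never reached, so Lemma 3 gives existence and then continuous dependence. Write the solution as $(\Psi_{s,t}(y),\mathcal J_{s,t}(y)v)$. For mollified fields, $\mathcal J^n=D_y\Psi^n$. Since $\Psi^n\to\Psi$ and $\mathcal J^n\to\mathcal J$ locally uniformly, $D_y\Psi=\mathcal J$. This proves the case $k=1$.

For $k\ge2$, a cutoff of $\mathbf V^\sharp$ is a $(k-1)$-system on $\mathbb R^{2p}$, and this construction preserves convergence. If the cutoff is wide enough, (10) shows that its flow for $|v|<2$ is $(\Psi_{s,t}(y),D\Psi_{s,t}(y)v)$. Induction on $k$ completes the proof. ∎

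## 4. Proof of Theorem A

**Construction.** Fix $w\notin\mathcal N$. Call a continuous path in $M$ a rough solution if its time interval splits into finitely many pieces, on each of which it lies in a plaque and is a rough solution in coordinates. By locality and (4), this does not depend on the charts or the subdivision. A rough solution stays in one leaf. By Lemma 4, the set of times at which two rough solutions agree is both open and closed.

Let $B_r$ be the open ball of radius $r$ about $0$ in $\mathbb R^p$. Choose finitely many charts $B_4\times Z_a$ such that the coefficients have uniform bounds in each chart and the sets $B_1\times Z_a$ cover $M$. Take $\chi\in C_c^\infty(B_3)$ equal to $1$ on $B_2$. In each chart, $z\mapsto\chi\mathbf V(\cdot,z)$ is a continuous family of $k$-systems.

By Lemma 2 there is $\ell>0$, independent of the chart and of $z$, such that solutions starting in $B_1$ stay in $B_2$ for time $\ell$ in both directions. Concatenation therefore gives a unique rough solution $\Phi_{s,t}(m)$, $t\in[0,1]$, through any $m$ at any time $s$. For $|t-s|\le\ell$ and $(y,z)\in B_1\times Z_a$,
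$$\Phi_{s,t}(y,z)=\big(\Psi_{s,t}(y;\chi\mathbf V(\cdot,z)),\,z\big).\tag{11}$$
Uniqueness gives the flow property and $\Phi_{s,t}^{-1}=\Phi_{t,s}$.

Fix $n\ge1/\ell$. Every $\Phi_{s,t}$ is a composition of $n$ maps of the local form (11), at the times $s+j(t-s)/n$. By Proposition 5 and the chain rule, $\Phi_{s,t}(m)$ and its leafwise derivatives of order at most $k$ are jointly continuous in $(s,t,m)$. The same holds for the inverses. Since $M$ is compact, this proves assertions 1 and 2.

**The stochastic equation.** The maps in (11) are pointwise limits of classical solution maps. They are therefore measurable with respect to the completed $\sigma$-field of the increments of $w$ between $s$ and $t$. Thus $x_t=\Phi_{0,t}(m)$ is adapted.

For $f\in C_L^3(M)$, sum (4) over the uniform partition of $[0,t]$ with mesh $h$, and let $h\to0$. The remainders vanish by (S2), and the intervals containing a change of chart contribute $o(1)$. The first-order sums converge in probability to the Itô integrals in (2). Finally,
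$$\sum_s V_iV_jf(x_s)\big(\mathbb X^{ij}_{s,s+h}-\tfrac12\delta_{ij}h\big)$$
is a sum of martingale differences with $L^2$ norm $O(h^{1/2})$. This proves (2).

**Pathwise uniqueness.** Testing (2) with functions that locally depend only on $z$ shows that any solution has constant $z$ until it leaves a chart. Within a plaque, (2) is an Itô equation with Lipschitz diffusion coefficient. Its drift has modulus $C\rho$, where we take $\rho(r)=r$ if $k\ge1$.

The function $\psi(r)=\sqrt r\,\rho(\sqrt r)$ is concave, being an infimum of functions $a\sqrt r+br$ with $a,b\ge0$. Also $\int_0^1dr/\psi(r)=\infty$. Take two solutions with the same starting point, stopped when either leaves the chart. By Itô's formula and Jensen's inequality, their mean square distance satisfies $e(t)\le C\int_0^t\psi(e(s))\,ds$. Osgood's lemma gives $e=0$. Repeating this at successive exit times proves assertion 3. ∎

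## 5. Lower bounds for stochastic integrals

Let $(W,B)$ be a Brownian motion in $\mathbb R^8\times\mathbb R$ for a filtration $(\mathcal F_t)$. Write points of $\mathbb T^9$ as $\theta=(\tau,x)$, and put
$$\Gamma_t=(t,W_t)\in\mathbb T^9,\qquad\mathcal I(f)=\int_0^1f(\Gamma_t)\,dB_t.$$
For $\mathcal K\subset C(\mathbb T^9)$, let $S(\mathcal K)$ be the supremum of $\mathcal I$ over a countable uniformly dense subset of $\mathcal K$.

By the Itô isometry, $\mathcal I(f)\le S(\mathcal K)$ almost surely for each $f\in\mathcal K$. Hence, up to null sets, $S$ does not depend on the dense subset, and it is monotone, positively homogeneous, and additive under sums of classes. Conditionally on $W$, the $\mathcal I(f)$ are Wiener integrals. So the inequality $\mathcal I(f)\le S(\mathcal K)$ also holds under this conditioning when $f$ is chosen depending on $W$.

**Lemma 6.** For a two-sided Brownian motion in $\mathbb R^8$, almost surely
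$$\Lambda:=\inf_{s\in[0,1],\ t\in\mathbb R\setminus\{s\}}\frac{|W_t-W_s|}{(1\wedge|t-s|)^{9/10}}>0.$$

*Proof.* There are $O(2^{3j})$ pairs $s',t'\in4^{-j}\mathbb Z\cap[-2,3]$ with $2^{-j-2}\le|t'-s'|\le2^{-j+1}$. For each pair,
$$P\big(|W_{t'}-W_{s'}|\le3\cdot2^{-9j/10}\big)\le C\big(2^{-2j/5}\big)^8=C2^{-16j/5}.$$
By the Borel–Cantelli lemma, none of these events occurs for large $j$. By Hölder continuity, for large $j$ the oscillation of $W$ on subintervals of $[-2,3]$ of length $4^{-j}$ is at most $2^{-9j/10}$. Thus the ratio defining $\Lambda$ is at least $1$ when $|t-s|$ is small. The remaining pairs are handled by transience and the absence of double points in dimension $8$ [MP]. ∎

For $\psi\in C_c^\infty(\mathbb R^9)$ and $u\in\mathbb R$, put
$$E_\psi f(\theta,u)=\int f(\theta+u\eta)\psi(\eta)\,d\eta.$$
For $j\ge1$ and Lipschitz $f$, integration by parts gives
$$\partial_{\theta_i}(u^jE_\psi f)=-u^{j-1}E_{\partial_i\psi}f,\qquad\partial_u(u^jE_\psi f)=u^{j-1}E_{j\psi-\operatorname{div}(\eta\psi)}f.\tag{12}$$
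Fix a smooth probability density $\phi$ supported in the ball of radius $\varepsilon_0\le1$ about $0$, and write $f_u=E_\phi f(\cdot,u)$. The absolute constant $\varepsilon_0$ is chosen in the next proof.

Let $J\subset[0,1/2]$ be a closed interval, and let $a$ be an integer with $2^{-a}\le|J|/16$. Write $\lambda J$ for the concentric interval of length $\lambda|J|$. Call an event *likely* if its conditional probability given $\mathcal F_{\min J}$ is at least $1-C2^{-a}/|J|$, with $C$ an absolute constant.

Let $\mathcal L(J,a)$ be the class of $1$-Lipschitz functions on $\mathbb T^9$ that are bounded in absolute value by $2^{-a}$ and vanish when $\tau\notin\frac12J$. The next lemma says that every dyadic scale contributes a fixed amount to $S$.

**Lemma 7.** There are absolute constants $c,\varepsilon_0>0$ such that, for any numbers $0<u_b\le2^{-b}$, it is likely that
$$S\big(\{f_{u_b}:f\in\mathcal L(J,a)\}\big)\ge c|J|(b-a+1)\qquad\text{for all integers }b\ge a.$$

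*Proof.* We condition on $\mathcal F_{\min J}$ throughout. By enlarging $C$, we may assume that $2^{-a}/|J|$ is smaller than any prescribed absolute constant.

*Step 1: good intervals.* Choose $c_0>0$ with $P(\Lambda\ge c_0)\ge3/4$. For $m\ge a$, put $r=2^{-m}$. The intervals of generation $m$ are the intervals $I=[ir^2,(i+1)r^2]$, $i\in\mathbb Z$, contained in $\frac14J$. Their number lies between $|J|/(8r^2)$ and $|J|/(4r^2)$. Call $I$ *good* if
$$c_0r\Big(1\wedge\frac{|t-s|}{r^2}\Big)^{9/10}\le|W_t-W_s|\le\frac12\qquad\text{whenever }s\in I,\ |t-s|\le r.$$
By scaling, and because $r$ is small, this has probability at least $1/2$. It depends only on the increments of $W$ in the $r$-neighbourhood of $I$, which lies in $J$.

Let $e_I$ be the tent function of height $1$ on $I$, and put
$$T_m=\sum_{I\text{ good, of generation }m}\Big|\int e_I\,dB\Big|.$$
The integrals are independent of $W$ and are centred Gaussians of variance $r^2/3$. Thus $ET_m\ge2c_1|J|/r$ for an absolute $c_1>0$. Each variable $1_{\{I\text{ good}\}}|\int e_I\,dB|$ has variance at most $r^2$ and is independent of all but $O(1/r)$ of the others. Hence $\operatorname{Var}T_m\le C|J|/r$.

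Chebyshev's inequality gives $P(T_m<c_1|J|/r)\le Cr/|J|$. Summing over $m$, it is likely that
$$2^{-m}T_m\ge c_1|J|\quad\text{for all }m\ge a.\tag{13}$$

*Step 2: a Lipschitz bound independent of the number of scales.* Fix $W$ and $b\ge a$. For a choice $\sigma$ of signs on the good intervals of generations $a,\dots,b$, put
$$Y^\sigma=\sum_{m=a}^b2^{-m}\sum_{I\text{ good, of generation }m}\sigma_Ie_I.$$
Let $s,t\in J$, and let $\mathsf d$ be the distance between $\Gamma_s$ and $\Gamma_t$ in $\mathbb T^9$. With $r=2^{-m}$, generation $m$ contributes at most $2r(1\wedge(|t-s|/r^2))$ to $|Y^\sigma_t-Y^\sigma_s|$. It contributes nothing unless $s$ or $t$ lies in a good interval of that generation. In that case,
$$\mathsf d\ge(c_0\wedge1)\,r\Big(1\wedge\frac{|t-s|}{r^2}\Big)^{9/10}.$$
For $|t-s|\le r$ this follows from goodness, and for $|t-s|>r$ it follows from the first coordinate of $\Gamma$. Therefore
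$$|Y^\sigma_t-Y^\sigma_s|\le C\sum_m2^{-m}\big(1\wedge(2^m\mathsf d)^{10/9}\big)\le C\mathsf d.$$

Moreover, $Y^\sigma$ vanishes outside $\frac14J$, and $|Y^\sigma|\le2^{1-a}\le|J|/8$. So the function equal to $Y^\sigma_t$ at $\Gamma_t$ for $t\in J$, and to $0$ on $\{\tau\notin\frac12J\}$, is $C_1$-Lipschitz for an absolute $C_1\ge2$. Extend it to $\mathbb T^9$ with the same Lipschitz constant by McShane's theorem, and truncate at $\pm2^{1-a}$. This gives $f^\sigma$ with $f^\sigma/C_1\in\mathcal L(J,a)$. On the event (13),
$$\max_\sigma\mathcal I(f^\sigma)=\sum_{m=a}^b2^{-m}T_m\ge c_1|J|(b-a+1).\tag{14}$$

*Step 3: smoothing.* The function $f^\sigma_{u_b}-f^\sigma$ is bounded by $C_1\varepsilon_02^{-b}$ and vanishes when $\tau\notin J$. Given $W$, its integral is a centred Gaussian of variance at most $C_1^2\varepsilon_0^24^{-b}|J|$. There are at most $2^{|J|4^b}$ choices of $\sigma$. Thus, if $\varepsilon_0$ is small enough,
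$$P\Big(\min_\sigma\mathcal I(f^\sigma_{u_b}-f^\sigma)<-\tfrac12c_1|J|\ \Big|\ W\Big)\le2^{|J|4^b}\exp\Big(-\frac{c_1^2|J|4^b}{8C_1^2\varepsilon_0^2}\Big)\le e^{-|J|4^b}.$$
The sum of these bounds over $b\ge a$ is at most $C2^{-a}/|J|$. Together with (14), this proves the lemma with $c=c_1/(2C_1)$. ∎

Now fix a modulus $\omega$. Let $\mathcal K(J,a)$ be the class of $g\in C^1(\mathbb T^9)$ that vanish when $\tau\notin J$ and satisfy
$$\|g\|_\infty\le2^{-a}\omega(2^{-a}),\qquad\|Dg\|_\infty\le\omega(2^{-a}),\qquad[Dg]_\omega\le1.$$

**Lemma 8.** For an absolute $c>0$, it is likely that
$$S(\mathcal K(J,a))\ge c|J|\sum_{m\ge a}\omega(2^{-m}).$$
The sum may be infinite.

*Proof.* Let $\tilde\omega\le\omega$ interpolate $\omega$ linearly between the points $2^{-b}$, $b\ge a$, and be constant on $[2^{-a},\infty)$. It is concave. Writing $\gamma_b\ge0$ for the drop in its slope at $2^{-b}$, we have
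$$\tilde\omega(r)=\sum_{b\ge a}\gamma_b\,(r\wedge2^{-b}).$$
For $f^{(b)}\in\mathcal L(J,a)$, consider a finite sum
$$g=\sum_{b=a}^n\gamma_b2^{-b}f^{(b)}_{2^{-b}}.$$
It vanishes when $\tau\notin J$. Since $\sum_b\gamma_b2^{-b}=\omega(2^{-a})$, it satisfies the first two bounds defining $\mathcal K(J,a)$. The gradient of $f^{(b)}_{2^{-b}}$ is bounded by $1$ and is $C2^b$-Lipschitz. Hence, at points a distance $r$ apart, the values of $Dg$ differ by at most
$$C\sum_b\gamma_b2^{-b}(1\wedge2^br)=C\tilde\omega(r).$$
Thus $g/C\in\mathcal K(J,a)$. Apply Lemma 7 with $u_b=2^{-b}$, use the additivity of $S$, and let $n\to\infty$. It is then likely that
$$S(\mathcal K(J,a))\ge c|J|\sum_{b\ge a}\gamma_b2^{-b}(b-a+1).$$
Finally, $\sum_{m\ge a}\omega(2^{-m})=\sum_{b\ge a}\gamma_b2^{-b}(b-a+2)$, which is at most twice the last sum. ∎

From now on, $\chi\in C_c^\infty((-2,2))$ equals $1$ on $[-1,1]$. Let $\mathcal B(J)$ be the class of functions $F(\theta,u)$ on $\mathbb T^{10}$ with $\|F\|_{1,\omega}\le1/2$ that vanish whenever $\tau\notin J$ or $u=0$. Put $U_N=[\frac124^{-N},4^{-N}]$.

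**Lemma 9.** There is $c_2>0$, depending only on $\omega$, with the following property. If $2^{-N}\le|J|/16$ and $\delta\in U_N$, then it is likely (with $a=N$) that
$$S\big(\{F(\cdot,\delta):F\in\mathcal B(J)\}\big)\ge c_2|J|\,2^{-N}\hat\omega(2^{-N}).$$

*Proof.* Put $r=2^{-N}$. For $g\in\mathcal K(J,N)$ and $f\in\mathcal L(J,N)$, define
$$F^1(\theta,u)=\chi(u/r)\,\frac ur\,g(\theta),\qquad F^2(\theta,u)=\omega(r)\,\chi(u/r)\,\frac ur\,f_u(\theta)$$
for $|u|\le1/2$, and extend periodically in $u$. Both vanish when $\tau\notin J$ or $u=0$.

A function bounded by $C\omega(r)$ with Lipschitz constant $C\omega(r)/r$ has modulus $2C\omega$. This applies to $\partial_uF^1$. It also applies to $D_\theta F^1$ as a function of $u$, while its dependence on $\theta$ is controlled by $[Dg]_\omega\le1$.

By (12), the gradient of $uf_u(\theta)$ is bounded by $Cr$ and is $C$-Lipschitz. Also $|uf_u|\le2r^2$ for $|u|\le2r$. Hence $DF^2$ is bounded by $C\omega(r)$ and has Lipschitz constant $C\omega(r)/r$. It follows that $F^1/C$ and $F^2/C$ belong to $\mathcal B(J)$, for some $C$ depending only on $\omega$.

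At $u=\delta$ we have $\chi(u/r)=1$ and $u/r\ge r/2$. Apply Lemma 8 to the functions $F^1$. Apply Lemma 7, with $b=2N$ and $u_b=\delta$, to the functions $F^2$. It is likely that the supremum in the statement is at least
$$cr|J|\max\Big\{\sum_{m\ge N}\omega(2^{-m}),\ N\omega(r)\Big\}.$$
Since $\hat\omega(r)\le\sum_{m\ge N}\omega(2^{-m})+N\omega(r)$, the lemma follows. ∎

## 6. Proof of Theorem B

Let $\mathcal B$ be the closed unit ball of $C^{k+1,\omega}(\mathbb T^{10})$, with the $C^{k+1}$ topology. Then $\mathcal B\times\mathcal B$ is a compact convex subset of a Banach space, so it is connected and locally connected. By the Hahn–Mazurkiewicz theorem it is a continuous image of an interval, and hence of a circle. Choose a continuous surjection
$$\mathbb T\ni z\mapsto(F_z,G_z)\in\mathcal B\times\mathcal B.$$
Use leaf coordinates $(\tau,x,u,v)\in\mathbb T\times\mathbb T^8\times\mathbb T\times\mathbb T$, and set
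$$V_0=\partial_\tau,\qquad V_i=\partial_{x_i}\ \ (1\le i\le8),\qquad V_9=F_z(\tau,x,u)\,\partial_v,\qquad V_{10}=G_z(\tau,x,v)\,\partial_u.$$
These fields belong to $C_L^{k+1,\omega}$. Since $DV_i\,V_i=0$ for every $i$, equation (1) is an Itô equation with Lipschitz coefficients on each leaf. It therefore has pathwise unique solutions. Write $w=(W,B,B')$. Starting from $\tau=0$ and $x=0$, the equation becomes
$$dv_t=F_z(\Gamma_t,u_t)\,dB_t,\qquad du_t=G_z(\Gamma_t,v_t)\,dB'_t.\tag{15}$$
Fix $t\in(0,1]$.

### The case $k\ge1$

Here $\sum_m\omega(2^{-m})=\infty$. The fields are $C_L^2$, so Theorem A with $k=0$ and the modulus $r\mapsto r$ provides a continuous flow $\Phi$. Any continuous version of $x(t,\cdot)$ agrees with $\Phi_{0,t}$ almost surely.

Take $J=[0,t/2]$, and let $\mathcal K$ be the union of the classes $\mathcal K(J,a)$ over all $a$ with $2^{-a}\le|J|/16$. This class is bounded in $C^{1,\omega}$. Letting $a\to\infty$ in Lemma 8 gives
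$$S(\mathcal K)=\infty\quad\text{almost surely}.\tag{16}$$
For $g\in\mathcal K$, put
$$F^g(\theta,u)=\chi(8u)\,\frac{u^k}{k!}\,g_u(\theta)\qquad(|u|\le1/2),$$
extended periodically. By (12), each derivative of order $l\le k$ of $u^kg_u$ has the form $u^{k-l}E_\psi g$. Each operator $E_\psi$ is bounded on $C^{1,\omega}$. Hence
$$\|F^g\|_{k+1,\omega}\le C,\qquad\partial_u^kF^g(\theta,0)=g(\theta).\tag{17}$$

Fix $w\notin\mathcal N$. For any $F\in C^{k+1,\omega}(\mathbb T^{10})$, take the rough solution with coefficients $(F,G)=(F,0)$ starting from $(0,0,u,0)$. Let $H_F(u)$ be its $v$-coordinate at time $t$, lifted to $\mathbb R$. Conditions (S1) and (S2) for this coordinate are linear in $(v,F)$, so $F\mapsto H_F(u)$ is linear. It is bounded by Lemma 2.

Suppose $\Phi_{0,t}$ has Lipschitz derivatives of order $k-1$ on every leaf. Every pair $(F,0)$ with $F\in\mathcal B$ occurs on some leaf. Thus $F\mapsto H_F$ maps $C^{k+1,\omega}(\mathbb T^{10})$ into the Banach space of $C^{k-1}$ functions on $\mathbb T$ with Lipschitz $(k-1)$st derivative. By the closed graph theorem and (17),
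$$\sup_{g\in\mathcal K}\operatorname{Lip}\big(H_{F^g}^{(k-1)}\big)<\infty.\tag{18}$$

On the other hand, for fixed $g$ and $u$, almost surely $H_{F^g}(u)=\mathcal I(F^g(\cdot,u))$. By (17) and the Itô isometry, the $k$th difference quotients of $H_{F^g}$ at $0$ converge in $L^2$ to $\mathcal I(g)$. These quotients are bounded by the Lipschitz constant in (18). Take almost surely convergent subsequences, for each $g$ in a countable dense subset of $\mathcal K$. Outside a null set, (18) then implies $S(\mathcal K)<\infty$. By (16), the supposition can hold only on a null set. This proves assertion 2.

### The case $k=0$

Now $\sum_N2^{-N}/\hat\omega(2^{-N})<\infty$. Put
$$\ell_N=N^{-2}+\frac{5\cdot2^{-N}}{c_2\,\hat\omega(2^{-N})},\qquad t_N=\sum_{j\ge N}\ell_j,\qquad J_N=[t_{N+1},t_N].$$
Intervals with larger index come earlier in time. Take $N_0$ so large that $t_{N_0}\le t/2$ and $2^{-N}\le\ell_N/16$ for all $N\ge N_0$.

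Choose a countable uniformly dense subset $\mathcal D_N\subset\mathcal B(J_N)$ that is closed under multiplication by rationals in $[0,1]$. By Lemma 9, for any $\mathcal F_{t_{N+1}}$-measurable $\delta\in U_N$,
$$P\Big(\sup_{F\in\mathcal D_N}\int_{J_N}F(\Gamma_s,\delta)\,dB_s\ge5\cdot4^{-N}\ \Big|\ \mathcal F_{t_{N+1}}\Big)\ge1-CN^22^{-N}.\tag{19}$$
The same holds with $B'$ in place of $B$.

For $N_1\ge N_0$ and functions $F_N\in\mathcal D_N$, $N_0\le N\le N_1$, put
$$F=\sum_{N\text{ even}}F_N,\qquad G=\sum_{N\text{ odd}}F_N.$$
In each sum the supports are disjoint and the summands have norm at most $1/2$. Hence $(F,G)\in\mathcal B\times\mathcal B$. For each such pair choose one $z$ with $(F_z,G_z)=(F,G)$. Let $\mathcal C\subset M$ consist of all points $(0,0,u,u,z)$ with such a $z$, for any $N_0$ and $N_1$, and with $u\in\{0\}\cup\{4^{-N}:N\ge1\}$.

The set $\mathcal C$ is deterministic and countable, so any two versions of $x(t,\cdot)$ agree on it almost surely. We show that $x(t,\cdot)$ is almost surely not uniformly continuous on $\mathcal C$.

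For each of these values of $z$, the solution of (15) starting from $u=v=0$ stays there. Consider instead the solution starting from $u=v=4^{-N_1}$. We choose $F_{N_1},F_{N_1-1},\dots,F_{N_0}$ successively, with $F_N$ measurable with respect to $\mathcal F_{t_N}$, so as to maintain the following property.

> At the start of $J_N$, both $u$ and $v$ lie in $[0,4^{-N}]$. Moreover, $u\in U_N$ if $N$ is even, and $v\in U_N$ if $N$ is odd.

The property holds for $N=N_1$. Suppose it holds for an even $N$. The state at the start of $J_N$ does not depend on the choices still to be made. During $J_N$, the coordinate $u$ is constant, and $v$ changes by
$$\int_{J_N}F_N(\Gamma_s,u)\,dB_s.$$
These integrals are defined simultaneously for the countably many deterministic candidates $F_N$, so no anticipating integral is involved.

On the event in (19) with $\delta=u$, some candidate gives an increment greater than $4\cdot4^{-N}$. A suitable rational multiple of it moves $v$ into
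$$U_{N-1}=[2\cdot4^{-N},\,4\cdot4^{-N}].$$
Let $F_N$ be the first candidate that does so, in a fixed enumeration of $\mathcal D_N$. The property then holds for $N-1$. For odd $N$, exchange $u$ and $v$ and use $B'$.

By (19), all the choices succeed with probability at least $1-p(N_0)$, where
$$p(N_0)=C\sum_{N\ge N_0}N^22^{-N}.$$
After time $t_{N_0}$ the coordinates $u$ and $v$ remain constant. So, with that probability, $\mathcal C$ contains two points at distance at most $2\cdot4^{-N_1}$ whose images at time $t$ are at distance at least $4^{-N_0}$.

The probability bound is independent of $N_1$. By the reverse Fatou lemma, with probability at least $1-p(N_0)$ this happens for infinitely many $N_1$. On that event, $x(t,\cdot)$ is not uniformly continuous on $\mathcal C$. Letting $N_0\to\infty$ shows that uniform continuity fails almost surely. Since $M$ is compact, every version is almost surely discontinuous. This proves assertion 1. ∎
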